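\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\DD{{\mathbb D}}
\def\ep{\varepsilon}
\def\cA{{\mathcal A}}
\def\cT{{\mathcal T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A five solutions theorem for $p$-Laplacians]{Monotone iterations, mountain pass points and a five solutions theorem for $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J92, 58E05; Secondary 35J20, 35B51}

\begin{document}

\begin{abstract}
We show that an isolated mountain pass solution of $-\Delta_pu=f(x,u)$ has the critical groups of a nondegenerate saddle of index one, for every $p>1$ and every subcritical Carath\'eodory function $f$. This yields an abstract multiplicity theorem between a subsolution and a supersolution. As an application, a coercive problem with slope $\lambda>\lambda_2$ at zero has five solutions, two of them sign changing, unless $\lambda$ belongs to a divergent sequence of eigenvalues. An example with $p=2$ shows that the number five is optimal and that the exception cannot be removed.
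\end{abstract}

\maketitle

{\small{\bf Keywords:} $p$-Laplace operator, sub-supersolutions, order preserving maps, critical groups, sign-changing solutions.}

\section{Introduction}

This paper is concerned with the number of solutions of the Dirichlet problem
\begin{equation}\label{P}
-\Delta_pu=f(x,u)\quad\text{in }\Omega,\qquad u\in X:=W^{1,p}_0(\Omega),
\end{equation}
where $1<p<\infty$ and $\Omega\subset\RR^N$ is a bounded domain of class $C^2$. We always assume $(f1)$ below, and we assume $(f2)$ only where stated.
\begin{itemize}
\item[$(f1)$] $f$ is a Carath\'eodory function, bounded on $\Omega\times[-R,R]$ for every $R>0$.
\item[$(f2)$] $|f(x,t)|\le C(1+|t|^{q-1})$ for some $q\in(1,p^\star)$, where $p^\star$ is the critical Sobolev exponent.
\end{itemize}
With $F(x,t)=\int_0^tf(x,s)\,ds$ and $\|u\|=\|\nabla u\|_{L^p}$, the energy is
\[
J(u)=\frac1p\|u\|^p-\int_\Omega F(x,u)\,dx .
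\]
The model situation is the one in which, uniformly in $x$,
\begin{equation}\label{model}
\limsup_{|t|\to\infty}\frac{f(x,t)}{|t|^{p-2}t}<\lambda_1,\qquad
\lim_{t\to0}\frac{f(x,t)}{|t|^{p-2}t}=\lambda\in(\lambda_2,\infty).
\end{equation}
Here $\lambda_1<\lambda_2$ are the first two eigenvalues of $-\Delta_p$.

For $p=2$ the picture is classical. Amann's three solutions theorem \cite{Am} was combined with variational methods by Hofer \cite{H82}, who found five solutions, the trivial one included, when $f$ is $C^1$ and $\lambda$ is not an eigenvalue. Two of them change sign, see \cite{DD,BW}.

In the quasilinear case, Boureanu, Noris and Terracini \cite[Theorem 2.7]{BNT} obtain four solutions under \eqref{model}: the trivial one, a positive one, a negative one and one that changes sign. They require $p>(N-2+\sqrt{9N^2-4N+4})/(2N)$, together with regularity and monotonicity conditions on $f$. The same count is reached for all $p>1$ by the method of extremal solutions of Carl and Perera \cite{CP} and Carl and Motreanu \cite{CM}. To our knowledge the fifth solution has not been obtained for $p\neq2$ without further structure, such as oddness of $f$. Results of this type produce it only for the Laplacian or for the $(p,2)$-Laplacian, see for example \cite{FP,PW,PRR}.

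The obstruction is local. To separate a fifth solution from the other four, one needs to know that a mountain pass point has only one nontrivial critical group. For $p=2$ and smooth $f$ this follows from the splitting lemma and the simplicity of the first eigenvalue of the linearized operator \cite{H84,Ch,BCW}; see \cite{LLL,Ke} for further semilinear results. For $p\ne2$ the linearized operator is degenerate or singular, and only partial estimates of the critical groups are available \cite{CDV}.

Our first goal is to prove this local statement for all $p$, without linearizing. We use an order preserving iteration that decreases the energy, modeled on the operator of Bartsch and Liu \cite{BL}. A point of low energy near an isolated solution must move away from it, either upwards or downwards. If it escapes upwards, so does every larger point, and this makes the set of such points contractible. The local sublevel is thus covered by two contractible pieces, and the critical groups can be read off from this. The use of monotone basins of attraction comes from the theory of order preserving dynamical systems \cite{DH,Ta}. We need no strong comparison principle, and an approximation argument removes all regularity assumptions on $f$.

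As an application we find the fifth solution for every $p>1$, and we show by an example that the result is sharp.

\section{Statement of the main results}\label{sec:statement}

Equations and inequalities are meant in the weak sense, and $H_m$ is singular homology with coefficients in a field $\FF$. If $(f2)$ holds and $u_0$ is an isolated critical point of $J$ at level $c$, its critical groups are
\[
C_m(J,u_0)=H_m\big(U\cap\{J\le c\},\,U\cap\{J\le c\}\setminus\{u_0\}\big),
\]
where $U$ is any neighborhood of $u_0$. We call $u_0$ a \emph{mountain pass point} if $C_1(J,u_0)\neq0$. The following result is proved in Section \ref{sec:mp}, for an arbitrary bounded open set $\Omega$.

\begin{theorem}\label{thm:mp}
Let $f$ satisfy $(f1)$--$(f2)$ and let $u_0$ be an isolated critical point of $J$ with $C_1(J,u_0)\ne0$. Then $C_1(J,u_0)\cong\FF$ and $C_m(J,u_0)=0$ for every $m\neq1$.
\end{theorem}

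A \emph{subsolution} is a function $\alpha\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ with $-\Delta_p\alpha\le f(x,\alpha)$ in $\Omega$ and $\alpha\le0$ on $\partial\Omega$. A \emph{supersolution} $\beta$ satisfies the reverse inequalities. If $\alpha\le\beta$ we set $[\alpha,\beta]=\{u\in X:\alpha\le u\le\beta\}$, and we denote by $J_{\alpha,\beta}$ the energy of the bounded nonlinearity $f(x,\max\{\alpha(x),\min\{t,\beta(x)\}\})$. Our abstract multiplicity result, proved in Section \ref{sec:abstract}, is the following.

\begin{theorem}\label{thm:abstract}
Let $f$ satisfy $(f1)$ and let $\alpha\le\beta$ be a subsolution and a supersolution. If the restriction of $J$ to $[\alpha,\beta]$ has $\ell$ local minimizers, then \eqref{P} has at least $2\ell-1$ solutions in $[\alpha,\beta]$. If moreover $J_{\alpha,\beta}$ has an isolated critical point $u_0$ with $C_k(J_{\alpha,\beta},u_0)\neq0$ for some $k\ge2$, then there are at least $2\ell+1$.
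\end{theorem}

For the application we use the eigenvalues introduced by Perera \cite{Pe}. Let
\[
\cA_\mu=\{u\in X:\|u\|^p<\mu\|u\|_{L^p}^p\},\qquad \lambda_k=\inf\{\mu: i(\cA_\mu)\ge k\},
\]
where $i$ is the $\mathbb Z_2$-cohomological index of \cite{FR}. Then $(\lambda_k)$ is a nondecreasing divergent sequence of eigenvalues of $-\Delta_p$, and $\lambda_1,\lambda_2$ are the first two eigenvalues. For $p=2$ it is the usual sequence. We consider the following hypotheses near $t=0$, for some $\delta_0>0$ and a.e. $x\in\Omega$.
\begin{itemize}
\item[$(f3)$] There are constants $\lambda_1<a\le A$ such that $a\le f(x,t)/(|t|^{p-2}t)\le A$ for $0<|t|\le\delta_0$.
\item[$(f4)$] There is $k\ge2$ with $\lambda_k<\lambda_{k+1}$ such that $\lambda_k|t|^p\le pF(x,t)\le\lambda_{k+1}|t|^p$ for $|t|\le\delta_0$.
\end{itemize}

\begin{theorem}\label{thm:five}
Let $f$ satisfy $(f1)$ and $(f3)$, and assume that there are a subsolution $\alpha$ and a supersolution $\beta$ with $\alpha<0<\beta$ a.e. Then \eqref{P} has solutions $u_1<0<u_2$ in $[\alpha,\beta]$. Moreover:
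\begin{itemize}
\item[(i)] if $a>\lambda_2$, then $[u_1,u_2]$ contains a sign changing solution;
\item[(ii)] if $(f4)$ holds, then $[u_1,u_2]$ contains two sign changing solutions.
\end{itemize}
\end{theorem}

Part (i) is essentially known \cite{CP,CM} and is included for completeness. The new assertion is (ii). In the model situation we obtain the following improvement of \cite[Theorem 2.7]{BNT}.

\begin{theorem}\label{thm:model}
Let $1<p<\infty$ and let $f$ satisfy $(f1)$ and \eqref{model}. Besides the trivial solution, \eqref{P} has a positive, a negative and a sign changing solution. It has a second sign changing solution in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda\ne\lambda_k$ for every $k$;
\item[(ii)] $pF(x,t)-\lambda|t|^p$ does not change sign on $\Omega\times[-\delta_0,\delta_0]$, for some $\delta_0>0$.
\end{itemize}
\end{theorem}

It is not known whether the $\lambda_k$ exhaust the spectrum of $-\Delta_p$. Case (i) allows $\lambda$ to be any other eigenvalue. Theorems \ref{thm:five} and \ref{thm:model} are proved in Section \ref{sec:five}.

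One may ask whether \eqref{model} alone gives five solutions, and whether (i) gives more than five. Section \ref{sec:sharp} answers both questions in the negative.

\begin{theorem}\label{thm:sharp}
Let $p=N=2$. There are an ellipse $\Omega$ with $\lambda_2<\lambda_3<\lambda_4$ and a linear function $g$ such that the problem
\[
-\Delta u=\lambda u+g(x)u^2-u^3,\qquad u\in H^1_0(\Omega),
\]
has exactly four solutions for $\lambda=\lambda_3$, and exactly five when $|\lambda-\lambda_3|$ is positive and small.
\end{theorem}

We do not know whether analogous examples exist for each $p\neq2$.

\section{Preliminaries}

We write $u^\pm=\max\{\pm u,0\}$, $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. These operations are continuous in $W^{1,p}$. Under $(f2)$ the functional $J$ is $C^1$ and weakly sequentially lower semicontinuous, and it satisfies the Palais-Smale condition on bounded sets. We first list the known results that we use.

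\begin{proposition}\label{prop:reg}
Let $u\in X$ solve $-\Delta_pu=g$ with $|g|\le C(1+|u|^{p-1})$.
\begin{itemize}
\item[(i)] {\rm(\cite{GV,Li})} The function $u$ is bounded in some $C^{1,\gamma}(\overline\Omega)$ in terms of $C$ and $\|u\|$. By homogeneity, if $|g|\le C|u|^{p-1}$ then $\|u\|_{C^1}\le C'\|u\|$.
\item[(ii)] {\rm(\cite{Va})} If $u\ge0$, $u\not\equiv0$ and $g\ge-Cu^{p-1}$, then $u>0$ in $\Omega$ and $\partial_\nu u<0$ on $\partial\Omega$.
\item[(iii)] {\rm(\cite{AH})} If $u>0$ and $g\ge au^{p-1}$, then $a\le\lambda_1$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:morse}
\begin{itemize}
\item[(i)] {\rm(\cite[Chapter I]{Ch})} Let $I\in C^1(X)$ satisfy the Palais-Smale condition, and let $b<c<b'\le\infty$. Assume that the critical points in $\{b\le I\le b'\}$ are finitely many and lie at level $c$. Then $H_m(\{I\le b'\},\{I\le b\})$ is the direct sum of their $m$-th critical groups.
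\item[(ii)] {\rm(\cite{CH})} Let $s\mapsto I_s$ be continuous from $[0,1]$ to $C^1(U)$, where $U$ is a closed ball centered at $0$. Assume that each $I_s$ satisfies the Palais-Smale condition on $U$ and has $0$ as its only critical point there. Then $C_m(I_0,0)\cong C_m(I_1,0)$ for all $m$.
\end{itemize}
\end{proposition}

For the rest of this section and in the next one, $(f2)$ holds, $u_0$ is an isolated critical point of $J$ and $c=J(u_0)$. Let $B_r$ be the open ball of $X$ with center $u_0$ and radius $r$, and fix $r_0$ such that $\overline{B}_{r_0}$ contains no other critical point. We set
\[
D_r=B_r\cap\{J\le c\},\qquad \dot D_r=D_r\setminus\{u_0\},\qquad L_r=B_r\cap\{J<c\},
\]
\[
\mathfrak m(s)=\inf\{\|J'(u)\|: s\le\|u-u_0\|\le r_0\}>0 .
\]
On $B_{r_0}\setminus\{u_0\}$ take a locally Lipschitz field $V$ with $\|V\|\le1$ and $J'(u)[V(u)]\ge\frac12\|J'(u)\|$. Let $\zeta(t,u)$ be the flow of $-\|u-u_0\|V(u)$. Then
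\begin{equation}\label{flow1}
\|\zeta(t,u)-u\|\le(e^t-1)\|u-u_0\|,\qquad \|\zeta(t,u)-u_0\|\ge e^{-t}\|u-u_0\|,
\end{equation}
and, as long as $\zeta\notin B_s$,
\begin{equation}\label{flow2}
-\frac{d}{dt}J(\zeta)\ge\frac{\mathfrak m(s)}2\|\zeta-u_0\|\ge\frac{\mathfrak m(s)}2\|\partial_t\zeta\| .
\end{equation}
In particular, for $r<r_0$,
\begin{equation}\label{push}
\zeta(t,\cdot),\ 0\le t\le\tfrac12,\quad\text{deforms }\dot D_{r/2}\text{ inside }\dot D_r\text{ into }L_r .
\end{equation}
The next lemma is a local form of the second deformation lemma.

\begin{lemma}\label{lem:contr}
For every $r<r_0$ there is $\rho<r$ such that $D_\rho$ is contractible in $D_r$. Consequently, for small $r$ and $m\geq1$, the boundary map $\partial:C_m(J,u_0)\to\widetilde H_{m-1}(\dot D_r)$ is injective.
\end{lemma}

\begin{proof}
For $s\le r$ choose $\rho(s)<s/2$ such that $J<c+s\,\mathfrak m(s/2)/4$ on $B_{\rho(s)}$. By \eqref{flow2}, an orbit starting in $B_{\rho(s)}$ stays in $B_s$ as long as $J\ge c$. Let $\rho=\rho(r)$. For $u\in B_\rho\setminus\{u_0\}$ let $\pi(u)$ be the first point of the orbit of $u$ at which $J\le c$. If there is no such point, or if $u=u_0$, let $\pi(u)=u_0$.

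The map $\pi:B_\rho\to D_r$ is continuous where $\pi(u)\ne u_0$, because $J$ is strictly decreasing along orbits. It is continuous at $u_0$, because $\pi(B_{\rho(s)})\subset B_s$. In the remaining case, \eqref{flow2} shows that for each $s$ the orbit of $u$ visits $B_{\rho(s)}$ while $J>c$. So do the orbits of nearby points, which $\pi$ therefore maps into $B_s$. Thus $\pi$ is continuous. It is the identity on $D_\rho$ and $B_\rho$ is convex, so the first claim follows.

Now let $r$ be so small that $D_r$ is contractible in $D_{r_0/2}$. Inclusion induces an isomorphism $H_m(D_r,\dot D_r)\cong H_m(D_{r_0/2},\dot D_{r_0/2})$, so the map $H_m(D_r)\to H_m(D_r,\dot D_r)$ vanishes for $m\geq 1$. By exactness, $\partial$ is injective.
\end{proof}

If $u_0$ is a local minimizer then $D_r=\{u_0\}$ for small $r$, so that $C_0(J,u_0)\cong\FF$ and the other groups vanish. Otherwise Lemma \ref{lem:contr} joins $u_0$ to $\dot D_r$ by a path in $D_r$, and $C_0(J,u_0)=0$.

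\section{Critical groups of mountain pass points}\label{sec:mp}

In this section we prove Theorem \ref{thm:mp}. Since $f(x,\cdot)$ is only continuous, we regularize it. The point $u_0$ need not be an isolated critical point of the regularized functionals, or a critical point at all, so our estimates must be uniform in the regularization.

Let $\varphi_n$ be a standard mollifier supported in $[-1/n,1/n]$, and set
\[
f_n(x,t)=\int_{-n}^n\varphi_n(t-s)f(x,s)\,ds .
\]
Let $F_n$ and $J_n$ be the corresponding primitive and energy. The $f_n$ satisfy $(f2)$ uniformly in $n$, and $f_n(x,\cdot)\to f(x,\cdot)$ locally uniformly for a.e. $x$. By compact embedding and dominated convergence, if $n_j\to\infty$ and $v_j\rightharpoonup v$ in $X$, then
\begin{equation}\label{conv}
f_{n_j}(\cdot,v_j)\to f(\cdot,v)\ \text{ in }L^{q'},\qquad F_{n_j}(\cdot,v_j)\to F(\cdot,v)\ \text{ in }L^1 .
\end{equation}
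In particular $J_n\to J$ uniformly on bounded sets.

Let $\theta=\arctan$. Since $\partial_tf_n$ is bounded and vanishes for $|t|\geq n+1$, there is $M_n\ge1$ with $|\partial_tf_n|\le M_n\theta'$. Hence $h_n=f_n+M_n\theta$ satisfies $0\le\partial_th_n\le2M_n\theta'$. For $u\in X$ let $v=K_nu\in X$ be the unique solution of
\[
-\Delta_pv+M_n\theta(v)=h_n(x,u).
\]
We measure displacements by
\[
d(u,v)=\|\theta(u)-\theta(v)\|_{L^2},\qquad d_\pm(v)=\|(\theta(v)-\theta(u_0))^\pm\|_{L^2}.
\]
Note that $d(v,u_0)^2=d_+(v)^2+d_-(v)^2$, that $d_+$ is nondecreasing in $v$, and that $d_-$ is nonincreasing.

\begin{lemma}\label{lem:K}
The map $K_n:X\to X$ is continuous and order preserving. Let $v=K_nu$ and $v_t=u+t(v-u)$. Then $J_n(v_t)$ is nonincreasing for $t\in[0,1]$, and
\begin{gather}
J_n(u)-J_n(v_t)\ge\frac{M_n}2\,d(u,v_t)^2,\label{loss}\\
\|\Delta_pv+f_n(\cdot,v)\|_{L^2}\le2M_n\,d(u,v).\label{resid}
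\end{gather}
\end{lemma}

\begin{proof}
Continuity follows from the standard monotonicity inequalities for $-\Delta_p$. If $u\le w$ then $h_n(x,u)\le h_n(x,w)$, and testing the difference of the equations with $(K_nu-K_nw)^+$ gives $K_nu\le K_nw$. The identity $-\Delta_pv-f_n(x,v)=h_n(x,u)-h_n(x,v)$ gives \eqref{resid}.

By monotonicity we have
\[
\langle-\Delta_pv_t,v-u\rangle\le\langle-\Delta_pv,v-u\rangle,\qquad h_n(x,v_t)(v-u)\ge h_n(x,u)(v-u).
\]
Using the equation for $v$, we obtain
\[
\frac d{dt}J_n(v_t)\le-M_n\int_\Omega(\theta(v)-\theta(v_t))(v-u)\,dx\le0 .
\]
We integrate in $t$. Since $v_t$ lies between $u$ and $v$, and $0<\theta'\le1$,
\begin{align*}
J_n(u)-J_n(v_t)&\ge M_n\int_\Omega\int_u^{v_t}(\theta(v)-\theta(s))\,ds\,dx\\
&\ge M_n\int_\Omega\int_u^{v_t}(\theta(v_t)-\theta(s))\theta'(s)\,ds\,dx=\frac{M_n}2d(u,v_t)^2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:comp}
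For every $\eta>0$ there is $\delta>0$ such that the following holds for all large $n$. If $v=K_nu\in B_{r_0}$ and $M_nd(u,v)\le\delta$, then $d(v,u_0)<\eta$ and $J_n(v)>c-\eta$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{resid}, there are $n_j\to\infty$ and $v_j\in B_{r_0}$ that violate the conclusion and satisfy $\Delta_pv_j+f_{n_j}(\cdot,v_j)\to0$ in $L^2$. We may assume that $v_j\to v\in\overline B_{r_0}$ weakly in $X$ and a.e.

As in Boccardo and Murat \cite{BM}, we test with the truncation of $v_j-v$ at height $1$, which tends to zero weakly in $X$ and strongly in every $L^s$, $s<\infty$. This gives
\[
\int_{\{|v_j-v|<1\}}\big(|\nabla v_j|^{p-2}\nabla v_j-|\nabla v|^{p-2}\nabla v\big)\cdot\nabla(v_j-v)\,dx\to0 .
\]
The integrand is nonnegative, so $\nabla v_j\to\nabla v$ a.e. along a subsequence. Hence $|\nabla v_j|^{p-2}\nabla v_j\rightharpoonup|\nabla v|^{p-2}\nabla v$ in $L^{p'}$, and by \eqref{conv} the function $v$ solves \eqref{P}. Therefore $v=u_0$. It follows that $d(v_j,u_0)\to0$ and $\liminf J_{n_j}(v_j)\ge c$, a contradiction.
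\end{proof}

\begin{lemma}\label{lem:barrier}
For every $r>0$ there is $\eta>0$ such that no $v\in\partial B_r$ satisfies both $d(v,u_0)\le2\eta$ and $J(v)\le c+\eta$.
\end{lemma}

\begin{proof}
Otherwise there are $v_j\in\partial B_r$ with $v_j\to u_0$ in measure and $\limsup J(v_j)\le c$. Then $v_j\rightharpoonup u_0$ and $\limsup\|v_j\|\le\|u_0\|$. By uniform convexity $v_j\to u_0$ in $X$, which is impossible.
\end{proof}

We can now prove the covering property on which the paper rests.

\begin{proposition}\label{prop:cover}
For every $r<r_0$ there is $\rho<r$ with the following property. Every compact set $Z\subset L_\rho$ is the union of two relatively open sets $Z_+$ and $Z_-$, each of which is empty or contractible in $L_r$.
\end{proposition}

\begin{proof}
Let $\eta$ be given by Lemma \ref{lem:barrier}, and let $\delta$ correspond to $\eta/2$ in Lemma \ref{lem:comp}. Set
\[
\kappa=\min\{\eta,\ \delta\eta/8,\ \eta^2/32\}.
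\]
Choose $\rho<r/2$ such that $J<c+\kappa/4$ and $d(\cdot,u_0)<\eta/2$ on $B_{2\rho}$. Given $Z$, choose $0<\ep<\kappa/4$ with $J<c-2\ep$ on $Z$. Finally fix $n$ so large that $|J_n-J|<\ep$ on $\overline B_r$ and that Lemma \ref{lem:comp} applies both with $\eta/2$ and with $\ep$.

For $w\in B_{2\rho}$ let $w_j=K_n^jw$, and define the polygonal orbit
\[
\sigma(j+t,w)=(1-t)w_j+tw_{j+1},\qquad j=0,1,\dots,\quad 0\le t\le1 .
\]
The map $\sigma$ is continuous, and $J_n(\sigma(\cdot,w))$ is nonincreasing. Consider the open sets
\[
Y_\pm=\{w\in B_{2\rho}: d_\pm(w_j)>\eta\text{ for some }j\},\qquad Y=Y_+\cup Y_- .
\]

\emph{Step 1. If $w\in B_{2\rho}$ and $d(\sigma(t,w),u_0)\le2\eta$ for $0\le t\le T$, then $\sigma([0,T],w)\subset B_r$.}
At a first point of the orbit on $\partial B_r$ we would have $J<J(w)+2\ep<c+\eta$, against Lemma \ref{lem:barrier}.

\emph{Step 2. $Z\subset Y$.}
Suppose that $w\in Z\setminus Y$. Then $d(w_j,u_0)^2\le2\eta^2$ for all $j$. Since $\theta$ is monotone, on the $j$-th segment we have
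\[
d(\sigma,u_0)^2\le d(w_j,u_0)^2+d(w_{j+1},u_0)^2\le4\eta^2 .
\]
By Step 1 the whole orbit lies in $B_r$, where $J_n$ is bounded below. Thus \eqref{loss} gives $d(w_j,w_{j+1})\to0$, and Lemma \ref{lem:comp} gives $J_n(w_j)>c-\ep$ for large $j$. This contradicts $J_n(w_j)\le J_n(w)<c-\ep$.

\emph{Step 3. For every $w\in Y$ there is $T\geq0$ such that}
\begin{equation}\label{adm}
\sigma([0,T],w)\subset B_r,\qquad J_n(\sigma(T,w))<c-\ep .
\end{equation}
Let $T$ be the first time at which $d(\sigma(T,w),u_0)=\eta$. The inclusion follows from Step 1. Let $l$ be the integer with $l<T\le l+1$, and let $i\le l$ be the largest index with $d(w_i,u_0)<\eta/2$. By the triangle inequality,
\[
\sum_{j=i}^{l-1}d(w_j,w_{j+1})+d(w_l,\sigma(T,w))\ge\frac\eta2 .
\]
For $i\le j<l$ we have $w_{j+1}\in B_r$ and $d(w_{j+1},u_0)\ge\eta/2$. Hence $M_nd(w_j,w_{j+1})>\delta$ by Lemma \ref{lem:comp}, and \eqref{loss} yields
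\[
J_n(w_j)-J_n(w_{j+1})\ge\frac\delta2\,d(w_j,w_{j+1}).
\]
If the sum above is at least $\eta/4$, the energy drops by at least $\delta\eta/8$. Otherwise $d(w_l,\sigma(T,w))\ge\eta/4$, and by \eqref{loss} it drops by at least $\eta^2/32$. In both cases
\[
J_n(\sigma(T,w))<c+\frac\kappa4+\ep-\kappa<c-\ep .
\]

\emph{Step 4. There is a continuous map $\Pi:Y\to L_r$ whose restriction to $Z$ is homotopic in $L_r$ to the inclusion.}
For each $w\in Y$ the times satisfying \eqref{adm} form a nonempty interval, and each of them also works for all points near $w$. A partition of unity therefore gives a continuous function $\tau$ on $Y$ such that $T=\tau(w)$ satisfies \eqref{adm}. Set $\Pi(w)=\sigma(\tau(w),w)\in L_r$. For $w\in Z$, the path $\sigma(s\tau(w),w)$, $0\le s\le1$, lies in $B_r$, and along it $J<J(w)+2\ep<c$. This is the required homotopy.

\emph{Step 5. Conclusion.}
Let $Z_\pm=Z\cap Y_\pm$. By Steps 2 and 4, it suffices to contract $Z_\pm$ in $Y_\pm$. Since $K_n$ preserves the order and $d_+$ is nondecreasing,
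\begin{equation}\label{up}
w\in Y_+,\quad w\le w'\in B_{2\rho}\quad\Longrightarrow\quad w'\in Y_+ .
\end{equation}
Fix $z\in Z_+$. For $w\in Z_+$ we have $\|w\vee z-u_0\|^p\le\|w-u_0\|^p+\|z-u_0\|^p$, so $w\vee z\in B_{2\rho}$. We move $w$ linearly to $w\vee z$, and then linearly to $z$. The first segment lies above $w$ and the second above $z$, so both lie in $Y_+$ by \eqref{up}. The set $Z_-$ is treated in the same way, with $\wedge$ in place of $\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
Since $C_1(J,u_0)\ne0$, the point $u_0$ is not a local minimizer, so $C_0(J,u_0)=0$. Take $r$ so small that the maps $\partial$ of Lemma \ref{lem:contr} are injective, and let $\rho$ be given by Proposition \ref{prop:cover}. By \eqref{push}, every compact subset of $\dot D_{\rho/2}$ is the union of two relatively open sets, each empty or contractible in $\dot D_r$.

Let $0\ne\xi\in C_1(J,u_0)$ and $\xi'\in C_m(J,u_0)$, $m\ge1$. By excision, $\partial\xi$ and $\partial\xi'$ are represented by cycles supported in a compact set $Z\subset\dot D_{\rho/2}$. Write $Z=Z_+\cup Z_-$ as above. Each of $Z_\pm$ lies in a single path component of $\dot D_r$. Since $\partial\xi\neq0$ in $\widetilde H_0(\dot D_r)$, the set $Z$ meets at least two path components. Hence $Z_+$ and $Z_-$ are disjoint, and the inclusion $Z\to\dot D_r$ is homotopic to a map that takes only two values.

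It follows that $\partial\xi'=0$ if $m\ge2$, and that $\partial\xi'$ is a multiple of $\partial\xi$ if $m=1$. The injectivity of $\partial$ concludes the proof.
\end{proof}

\section{Multiple solutions between ordered sub-supersolutions}\label{sec:abstract}

Let $\alpha\le\beta$ be a subsolution and a supersolution, and set $\cT u=\alpha\vee(u\wedge\beta)$. The map $\cT:X\to[\alpha,\beta]$ is a continuous retraction. The functional $J_{\alpha,\beta}$ is coercive and satisfies the Palais-Smale condition. It differs from $J$ by a constant on $[\alpha,\beta]$, and this constant is zero if $\alpha\le0\le\beta$.

\begin{lemma}\label{lem:trunc}
The critical points of $J_{\alpha,\beta}$ are the solutions of \eqref{P} in $[\alpha,\beta]$, and $J_{\alpha,\beta}(\cT u)\le J_{\alpha,\beta}(u)$ for all $u\in X$. In particular, a local minimizer of $J$ in $[\alpha,\beta]$ is a local minimizer of $J_{\alpha,\beta}$ in $X$.
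\end{lemma}

\begin{proof}
Let $z=(u-\beta)^+$ and $y=(\alpha-u)^+$. If $u$ is a critical point, testing with $z$ and $y$ gives $z=y=0$ in the usual way. For every $u\in X$, the convexity of $|\cdot|^p$ gives
\[
J_{\alpha,\beta}(u)-J_{\alpha,\beta}(\cT u)\ge\langle-\Delta_p\beta-f(\cdot,\beta),z\rangle-\langle-\Delta_p\alpha-f(\cdot,\alpha),y\rangle\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
We may assume that $J_{\alpha,\beta}$ has finitely many critical points and, increasing $\ell$ if necessary, exactly $\ell$ local minimizers. Let $\ell_1$ be the number of its mountain pass points. None of them is a local minimizer.

Let $c_1<\dots<c_n$ be the critical values. Choose sublevels $\emptyset=E_0\subset E_1\subset\dots\subset E_n=X$ at levels that separate these values, and let $\partial_i:H_1(E_i,E_{i-1})\to H_0(E_{i-1})$ be the boundary map. By exactness,
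\[
\dim H_0(E_i)-\dim H_0(E_{i-1})=\dim H_0(E_i,E_{i-1})-\operatorname{rank}\partial_i .
\]
We sum over $i$ and use Proposition \ref{prop:morse} (i) and Theorem \ref{thm:mp}. This gives
\[
\ell-1=\sum_i\operatorname{rank}\partial_i\le\sum_i\dim H_1(E_i,E_{i-1})=\ell_1,
\]
which proves the first claim.

Now let $u_0$ be as in the statement, and let $c_j$ be its level. By Theorem \ref{thm:mp} it is neither a local minimizer nor a mountain pass point. Suppose that there are at most $2\ell$ critical points. Then $\ell_1=\ell-1$, every $\partial_i$ is injective, and $H_m(E_i,E_{i-1})=0$ for $m\ge2$ and $i\ne j$. Hence $H_m(E_{i-1})\to H_m(E_i)$ is an isomorphism for all $m\ge1$ and $i\neq j$. Starting from $E_0$ and from $E_n$ respectively, we find $H_m(E_{j-1})=H_m(E_j)=0$ for all $m\ge1$. Thus $H_k(E_j,E_{j-1})=0$, which contradicts $C_k(J_{\alpha,\beta},u_0)\neq0$.
\end{proof}

\begin{remark}
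Local minimizers are supplied by the invariant cones of \cite{BNT}. Under the hypotheses on $f$ of that paper, let $\alpha_i<\beta_i$ be a pair whose cones are locally invariant under the operator $K$ defined there, and let $u_i$ minimize $J$ on $[\alpha_i,\beta_i]$. If $u$ is close to $u_i$, the iterates $K^ju$ have nonincreasing energy, as in Lemma \ref{lem:K}. They remain bounded by \cite[Lemma 4.3]{BNT}, and their distance from both cones is halved at each step. A weak cluster point lies in $[\alpha_i,\beta_i]$, so $J(u)\ge J(u_i)$. Hence $\ell$ such pairs with disjoint order intervals inside $[\alpha,\beta]$ give $2\ell-1$ solutions, with no ordering required among the intervals. For $\ell=2$ this is the count in \cite[Theorem 2.5]{BNT}.
\end{remark}

\section{A five solutions theorem}\label{sec:five}

In this section $\FF=\mathbb Z_2$ and the hypotheses of Theorem \ref{thm:five} hold. By $(f1)$ and $(f3)$ we have $|f(x,t)|\le C|t|^{p-1}$ for $t$ in bounded sets. Let $\phi_1>0$ be a first eigenfunction. We begin with the constant sign solutions, following \cite{CP,CM}.

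\begin{lemma}\label{lem:extremal}
There are solutions $u_1<0<u_2$ in $[\alpha,\beta]$, with nonvanishing normal derivatives, such that every solution in $[u_1,u_2]$ other than $0,u_1,u_2$ changes sign. Both have negative energy and are local minimizers of $J$ in $[u_1,u_2]$.
\end{lemma}

\begin{proof}
Since $\beta>0$ a.e., $(f3)$ and Fatou's lemma give
\[
\limsup_{t\to0^+}t^{-p}J_{0,\beta}(t\phi_1)\le\frac{\lambda_1-a}p\|\phi_1\|_{L^p}^p<0 .
\]
So the set $S$ of nonzero solutions in $[0,\beta]$ contains the minimizers of $J_{0,\beta}$. By Proposition \ref{prop:reg}, the elements of $S$ are positive and have maximum larger than $\delta_0$, and $S$ is compact in $C^1(\overline\Omega)$. Let $u_2$ minimize $\int_\Omega u\,dx$ over $S$. Then $0$ and $u_2$ are the only solutions in $[0,u_2]$. The first argument, with $u_2$ in place of $\beta$, shows that $J(u_2)=\min_{[0,u_2]}J<0$. We construct $u_1$ symmetrically.

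For $u\in[u_1,u_2]$ we have
\[
J(u)=J(u^+)+J(-u^-)\ge J(u_2)+\frac1p\|u^-\|^p-C\|u^-\|_{L^p}^p .
\]
As $u\to u_2$, the measure of $\{u<0\}$ tends to zero. The H\"older and Sobolev inequalities then give $J(u)\ge J(u_2)$ for $u$ close to $u_2$. The same argument applies to $u_1$.
\end{proof}

We write $\hat J=J_{u_1,u_2}$. The next lemma is a variant of the cohomological local splitting of Degiovanni, Lancelotti and Perera \cite{DLP}. We include a proof in the form that we need.

\begin{lemma}\label{lem:zero}
If $(f4)$ holds and $0$ is an isolated critical point of $\hat J$, then $C_k(\hat J,0)\ne0$.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, supported in $(-\delta_0,\delta_0)$ and equal to $1$ on $[-\delta_0/2,\delta_0/2]$. Let $\tilde J$ be the energy associated with
\[
\tilde F(x,t)=\chi(t)F(x,t)+(1-\chi(t))\frac{\lambda_k}p|t|^p .
\]
The nonlinearities of the functionals $(1-s)\hat J+s\tilde J$, $0\le s\le1$, are bounded by $C|t|^{p-1}$. By Proposition \ref{prop:reg} (i), their critical points of small norm are small in $C^1$, uniformly in $s$. Such points satisfy $|u|\le\delta_0/2$ and $u_1\le u\le u_2$, so they are critical points of $\hat J$, and hence vanish. By Proposition \ref{prop:morse} (ii) it suffices to consider $\tilde J$.

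We use the notation of Section 3 for $\tilde J$ and $u_0=0$, and we put $\cA=\cA_{\lambda_{k+1}}$. The inequalities in $(f4)$ hold for $\tilde F$ and all $t$. Therefore
\begin{equation}\label{cones}
\{\tilde J<0\}\subset\cA,\qquad \tilde J(u)\le\frac1p\Big(1-\frac{\lambda_k}\mu\Big)\|u\|^p\quad\text{on }\cA_\mu .
\end{equation}

We claim that $H_{k-1}(\cA_\mu)\to H_{k-1}(\cA)$ is nonzero for $\lambda_k<\mu<\lambda_{k+1}$. By \cite[Propositions 3.52 and 3.53]{PAO} we have $i(\cA_\mu)=i(\cA)=k$. In terms of the class $\varpi\in H^1(\cA/\pm)$ of the double cover, this implies that $\varpi^k=0$, while $\varpi^{k-1}$ has nonzero restriction to $\cA_\mu/\pm$. The Gysin sequence
\[
H^{k-1}(\cA)\xrightarrow{\ \mathrm{tr}\ }H^{k-1}(\cA/\pm)\xrightarrow{\ \smile\varpi\ }H^k(\cA/\pm)
\]
is exact, so $\varpi^{k-1}=\mathrm{tr}\,\xi$ for some $\xi$. By naturality, $\xi$ has nonzero restriction to $\cA_\mu$. The claim follows by duality.

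Fix $r<r_0/2$, take $\rho$ from Lemma \ref{lem:contr}, and let $s=\rho/2$. Fix $\mu_0\in(\lambda_k,\lambda_{k+1})$. The set $\cA_{\mu_0}\cap\partial B_s$ has positive distance from $X\setminus\cA$. By \eqref{flow1} there is $t_0>0$ such that the orbits of $\zeta$ starting in this set stay in $\cA\cap(B_\rho\setminus B_{s/2})$ up to time $t_0$. By \eqref{flow2} their energy drops by at least $t_0s\,\mathfrak m(s/2)/4$. Hence, by \eqref{cones}, if $\mu\in(\lambda_k,\mu_0)$ is close to $\lambda_k$, the flow deforms $\cA_\mu\cap\partial B_s$ inside $\cA$ into $L_\rho$. By the claim, $L_\rho$ contains a $(k-1)$-cycle $z$ that does not bound in $\cA$.

By Lemma \ref{lem:contr}, $z$ bounds in $D_r$. If $C_k(\tilde J,0)$ were zero, $z$ would bound in $\dot D_r$, and then in $L_{2r}$ by \eqref{push}. Since $L_{2r}\subset\cA$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
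By Lemma \ref{lem:extremal} it suffices to find four solutions in $[u_1,u_2]$ in case (i), and five in case (ii). We may assume that there are only finitely many. Then (ii) follows from Lemmas \ref{lem:extremal} and \ref{lem:zero} and from Theorem \ref{thm:abstract} with $\ell=2$.

To prove (i), recall from \cite[Corollary 3.2]{CFG} that for $a>\lambda_2$ there is a path $\gamma$ in $\cA_a$ from $-\phi_1$ to $\phi_1$. By density we may take it continuous in $C^1(\overline\Omega)$. For small $t>0$ the path $t\gamma$ lies in $[u_1,u_2]$, and $J<0$ on it by $(f3)$.

The only critical points of $J_{0,u_2}$ are $0$ and its minimizer $u_2$. By Proposition \ref{prop:morse} (i), the set $\{J_{0,u_2}<0\}$ is path connected. Using Lemma \ref{lem:trunc}, we can thus join $t\phi_1$ to $u_2$ in $[0,u_2]\cap\{J<0\}$. In the same way we join $-t\phi_1$ to $u_1$. So the isolated local minimizers $u_1$ and $u_2$ of $\hat J$ are connected in $\{\hat J<0\}$. The mountain pass theorem gives a third critical point with negative energy, and it is different from $0$.
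\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
By $(f1)$ and \eqref{model} there are $0<\mu<\lambda_1$ and $C>0$ such that $f(x,t)\operatorname{sign}t\le\mu|t|^{p-1}+C$. Minimization gives a nonnegative solution $\beta\in X$ of $-\Delta_p\beta=\mu\beta^{p-1}+C$, which is bounded and positive by Proposition \ref{prop:reg}. It is a supersolution, and $\alpha=-\beta$ is a subsolution. Moreover $(f3)$ holds with $a>\lambda_2$, so Theorem \ref{thm:five} (i) applies.

It remains to check $(f4)$. In case (i) we choose $k$ with $\lambda_k<\lambda<\lambda_{k+1}$. In case (ii) we choose $\lambda_k\le\lambda<\lambda_{k+1}$ if $pF\ge\lambda|t|^p$, and $\lambda_k<\lambda\le\lambda_{k+1}$ if $pF\le\lambda|t|^p$. In each case $k\ge2$, and $(f4)$ holds after reducing $\delta_0$.
\end{proof}

\section{Optimality of the number of solutions}\label{sec:sharp}

We take $\Omega=\{(1-\ep^2)x_1^2+x_2^2<1\}$ and $g(x)=\gamma\ep x_2$, with $\gamma$ large and $\ep>0$ small. A dilation in $x_1$ maps $\Omega$ onto the unit disc $\DD$ and turns $-\Delta$ into $-\Delta+\ep^2\partial_1^2$. All integrals below are over $\DD$ unless otherwise indicated.

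The second eigenvalue $\Lambda$ of $\DD$ is double, with $L^2$-normalized eigenfunctions $e_i=R(|x|)x_i/|x|$, where $R>0$ in $(0,1)$. Each $e_i$ spans the eigenspace in its own parity class. Hence $\Lambda$ splits into the eigenvalues
\[
\mu_i(\ep)=\Lambda-\ep^2\int(\partial_1e_i)^2+O(\ep^4),\qquad i=1,2,
\]
which are analytic in $\ep^2$. Multiplying the equation for $e_i$ by $x_1\partial_1e_i$ gives $\int(\partial_1e_i)^2=\frac12R'(1)^2\int_{\partial\DD}x_1^2x_i^2$. Therefore
\[
\omega:=\int(\partial_1e_1)^2-\int(\partial_1e_2)^2>0,
\]
and $\lambda_2=\mu_1(\ep)<\lambda_3=\mu_2(\ep)<\lambda_4$ for small $\ep\neq0$. We set
\[
b=\gamma\int x_2e_1^2e_2>0,\qquad B=\int e_1^4,
\]
and we fix $\gamma$ so large that $2b^2\ge\omega B$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bounds follow from Theorem \ref{thm:model}. To prove the upper bounds we write $\lambda=\mu_2(\ep)+\nu$, so that the problem on $\DD$ reads
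\begin{equation}\label{ex}
-\Delta u-\Lambda u+\ep^2\partial_1^2u-(\mu_2(\ep)-\Lambda+\nu)u-\gamma\ep x_2u^2+u^3=0 .
\end{equation}

\emph{Step 1. Solutions away from zero.}
By the maximum principle the solutions are uniformly bounded. As $(\ep,\nu)\to0$ they converge in $H^2$, along subsequences, to solutions of $-\Delta u=\Lambda u-u^3$. The limit problem has no sign changing solution. Indeed, such a solution would satisfy $\int|\nabla u^\pm|^2<\Lambda\int(u^\pm)^2$, against the minimax characterization of $\Lambda$. Its solutions are therefore $0$ and $\pm U$, where $U$ is the unique positive solution of this logistic equation.

The operator $-\Delta-\Lambda+U^2$ has first eigenvalue zero, so $-\Delta-\Lambda+3U^2$ is invertible. By the implicit function theorem, for small $(\ep,\nu)$ equation \eqref{ex} has exactly one solution near each of $\pm U$. All its other solutions are near $0$.

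\emph{Step 2. Reduction near zero.}
Write $u=ye_1+ze_2+\psi$, with $\psi\in H^2\cap H^1_0$ orthogonal to $e_1$ and $e_2$. The Lyapunov-Schmidt method gives an analytic function $\psi(\ep,\nu,y,z)$. The small solutions correspond to the zeros of the components $G_1,G_2$ of \eqref{ex} along $e_1,e_2$, which are analytic in $(\ep,\nu,y,z)$. By the symmetry $x_1\mapsto-x_1$, the function $G_1$ is odd in $y$. Hence $G_1=yQ$ with $Q$ analytic.

Let $\nu=0$, and let $O_j$ denote terms of order at least $j$ in $(\ep,y,z)$. Then $\psi=O_3$. Using parity and the identities $\int x_2e_2^3=3\int x_2e_1^2e_2$ and $\int e_1^4=\int e_2^4=3\int e_1^2e_2^2$, we find $Q=Q_0+O_3$ and $G_2=P_0+O_4$, where
\[
Q_0=-\omega\ep^2-2b\ep z+B(y^2+z^2),\qquad P_0=-b\ep(y^2+3z^2)+Bz(y^2+z^2).
\]

\emph{Step 3. Small solutions have $y=0$.}
We claim that the origin is the only common zero of $Q_0$ and $P_0$ in $\RR^3$. If $\ep=0$, this is clear from $Q_0$. If $\ep\neq0$, the identity
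\[
P_0-zQ_0=\ep\big(\omega\ep z-b(y^2+z^2)\big)
\]
shows that at a common zero $\ep z=b(y^2+z^2)/\omega$. But then
\[
Q_0=-\omega\ep^2-\Big(\frac{2b^2}\omega-B\Big)(y^2+z^2)<0,
\]
which proves the claim. By homogeneity there is $\delta>0$ such that, for $\nu=0$ and $0<\ep\le\delta$, the functions $Q$ and $G_2$ have no common zero in the square $\{|y|,|z|\le\delta\}$. For fixed $\ep$, by compactness, the same holds when $|\nu|$ is small enough. So every solution in this square has $y=0$.

\emph{Step 4. Conclusion.}
At the origin $\partial_z^3G_2=6B\neq0$. If $\delta$ has been chosen small, Rolle's theorem shows that $z\mapsto G_2(\ep,\nu,0,z)$ has at most three zeros in $[-\delta,\delta]$, counted with multiplicity. With Step 1, this gives at most five solutions.

If $\nu=0$, the linearization of \eqref{ex} at $u=0$ annihilates the eigenfunction of $\mu_2(\ep)$, which is even in $x_1$. Hence $z=0$ is a multiple zero. There are then at most two small solutions, and at most four solutions in all.
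\end{proof}

\begin{remark}
In this example $tf(x,t)<0$ for large $|t|$. We may therefore make $f$ constant in $t$ for large positive and for large negative $t$ without changing the set of solutions. The resulting function is bounded and Lipschitz, and it satisfies all the hypotheses of \cite[Theorem 2.7]{BNT}. So those hypotheses alone do not imply more than four solutions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.

\bibitem{Am} H. Amann, On the number of solutions of nonlinear equations in ordered Banach spaces, \emph{J. Funct. Anal.} 11 (1972), 346--384.

\bibitem{BCW} T. Bartsch, K.-C. Chang, Z.-Q. Wang, On the Morse indices of sign changing solutions of nonlinear elliptic problems, \emph{Math. Z.} 233 (2000), 655--677.

\bibitem{BL} T. Bartsch, Z. Liu, On a superlinear elliptic $p$-Laplacian equation, \emph{J. Differential Equations} 198 (2004), 149--175.

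\bibitem{BW} T. Bartsch, Z.-Q. Wang, On the existence of sign changing solutions for semilinear Dirichlet problems, \emph{Topol. Methods Nonlinear Anal.} 7 (1996), 115--131.

\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BNT} M.-M. Boureanu, B. Noris, S. Terracini, Sub and supersolutions, invariant cones and multiplicity results for $p$-Laplace equations, arXiv preprint, October 2012.

\bibitem{CM} S. Carl, D. Motreanu, Constant-sign and sign-changing solutions of a nonlinear eigenvalue problem involving the $p$-Laplacian, \emph{Differential Integral Equations} 20 (2007), 309--324.

\bibitem{CP} S. Carl, K. Perera, Sign-changing and multiple solutions for the $p$-Laplacian, \emph{Abstr. Appl. Anal.} 7 (2002), 613--625.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, Boston, 1993.

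\bibitem{CDV} S. Cingolani, M. Degiovanni, G. Vannella, Amann-Zehnder type results for $p$-Laplace problems, arXiv:1611.02640.

\bibitem{CH} J.-N. Corvellec, A. Hantoute, Homotopical stability of isolated critical points of continuous functionals, \emph{Set-Valued Anal.} 10 (2002), 143--164.

\bibitem{CFG} M. Cuesta, D. de Figueiredo, J.-P. Gossez, The beginning of the Fu\v cik spectrum for the $p$-Laplacian, \emph{J. Differential Equations} 159 (1999), 212--238.

\bibitem{DD} E. N. Dancer, Y. Du, On sign-changing solutions of certain semilinear elliptic problems, \emph{Appl. Anal.} 56 (1995), 193--206.

\bibitem{DH} E. N. Dancer, P. Hess, Stability of fixed points for order-preserving discrete-time dynamical systems, \emph{J. Reine Angew. Math.} 419 (1991), 125--139.

\bibitem{DLP} M. Degiovanni, S. Lancelotti, K. Perera, Nontrivial solutions of $p$-superlinear $p$-Laplacian problems via a cohomological local splitting, \emph{Commun. Contemp. Math.} 12 (2010), 475--486.

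\bibitem{FR} E. R. Fadell, P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978), 139--174.

\bibitem{FP} M. E. Filippakis, N. S. Papageorgiou, Multiplicity of solutions for $p$-Laplacian equations which need not be coercive, \emph{Adv. Nonlinear Stud.} 8 (2008), 235--250.

\bibitem{GV} M. Guedda, L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, \emph{Nonlinear Anal.} 13 (1989), 879--902.

\bibitem{H82} H. Hofer, Variational and topological methods in partially ordered Hilbert spaces, \emph{Math. Ann.} 261 (1982), 493--514.

\bibitem{H84} H. Hofer, A note on the topological degree at a critical point of mountainpass-type, \emph{Proc. Amer. Math. Soc.} 90 (1984), 309--315.

\bibitem{Ke} M. Kell, Conley index of isolated equilibria, \emph{Topol. Methods Nonlinear Anal.} 38 (2011), 373--393.

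\bibitem{LLL} C. Li, S. Li, J. Liu, Splitting theorem, Poincar\'e-Hopf theorem and jumping nonlinear problems, \emph{J. Funct. Anal.} 221 (2005), 439--455.

\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{PRR} N. S. Papageorgiou, V. D. R\u adulescu, D. D. Repov\v s, Nonlinear Dirichlet problems with unilateral growth on the reaction, arXiv:1903.01170.

\bibitem{PW} N. S. Papageorgiou, P. Winkert, On a parametric nonlinear Dirichlet problem with subdiffusive and equidiffusive reaction, \emph{Adv. Nonlinear Stud.} 14 (2014), 565--591.

\bibitem{Pe} K. Perera, Nontrivial critical groups in $p$-Laplacian problems via the Yang index, \emph{Topol. Methods Nonlinear Anal.} 21 (2003), 301--309.

\bibitem{PAO} K. Perera, R. P. Agarwal, D. O'Regan, \emph{Morse Theoretic Aspects of $p$-Laplacian Type Operators}, Math. Surveys Monogr. 161, Amer. Math. Soc., 2010.

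\bibitem{Ta} P. Tak\'a\v c, Domains of attraction of generic $\omega$-limit sets for strongly monotone discrete-time semigroups, \emph{J. Reine Angew. Math.} 423 (1992), 101--173.

\bibitem{Va} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984), 191--202.

\end{thebibliography}

\end{document}
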